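\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Maxwellian bounds and exact velocity tails\\ of Boltzmann shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a comparison argument at high velocities, we show that hard-sphere Boltzmann shock profiles $f$ of small amplitude $\eps$ are bounded by $1+C\eps$ times the downstream Maxwellian $M$. This reaches the endpoint $\eta=0$ of the localization at rate $M^{1-\eta}$ proved by M\'etivier and Zumbrun. We then determine the tail itself. For molecules moving upstream, $f/M$ is asymptotic to a direction-dependent power of the speed, whose exponent we identify. It decays exponentially in the speed for molecules moving downstream, and exponentially in the square root of the speed for molecules moving parallel to the shock. For profiles of arbitrary amplitude, we show that polynomial decay implies a Gaussian tail with a single temperature, the same at all points and in all directions.
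\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behavior at large velocities of standing shock profiles
\begin{equation}\label{Bode}
\xi_1\D_x f=Q^+(f,f)-\nu_f f,\qquad \lim_{x\to\pm\infty}f(x,\xi)=M_\pm(\xi),
\end{equation}
$x\in\RR$, $\xi\in\RR^3$, of the hard-sphere Boltzmann equation. Here
\begin{equation}
\begin{gathered}
Q^+(f_1,f_2)=\iint|\xi-\xi_*|f_1(\xi')f_2(\xi_*')\,d\sigma\,d\xi_*,\qquad
\nu_f=\int|\xi-\xi_*|f(\xi_*)\,d\xi_*,\\
\xi',\,\xi_*'=\tfrac12(\xi+\xi_*)\pm\tfrac12|\xi-\xi_*|\sigma,
\end{gathered}
\end{equation}
and $d\sigma$ is the uniform probability measure on $S^2$. The endstates $M_\pm$ are Maxwellians related by the Rankine--Hugoniot conditions. Using the symmetries of the equation, we let the gas flow to the right and give the downstream state unit density and temperature:
\begin{equation}
M:=M_+=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad v=\xi-ue_1,\qquad 0<u<\sqrt{5/3}.
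\end{equation}
For weak shocks, $\eps:=\sqrt{5/3}-u$ is comparable to the amplitude. We write $\rho(x)=\int f\,d\xi$ for the density; its upstream limit is less than $1$.

We recall the main result of M\'etivier and Zumbrun \cite[Theorem 1.1]{MZ}, in this normalization. Let $M_{NS}$ be the local Maxwellian of the Navier--Stokes profile with the same endstates. For each $\eta>0$ and all sufficiently small $\eps$, \eqref{Bode} has a continuous solution, locally unique up to translation, such that for all $k\ge0$
\begin{equation}\label{MZ}
\begin{aligned}
|\D_x^k(f-M_{NS})|&\le C_k\eps^{k+2}e^{-\delta_k\eps|x|}M^{1-\eta},\\
|\D_x^k(f-M_\pm)|&\le C_k\eps^{k+1}e^{-\delta_k\eps|x|}M^{1-\eta},\qquad \pm x\ge0.
\end{aligned}
\end{equation}
We use this only with $\eta=1/4$. Our aim is to remove the Gaussian loss $M^{-\eta}$ and to find the true size of $f/M$.

The answer involves two exponents. The first is the rate $\mu\asymp\eps$ of the slowest downstream mode of the linearized equation (Lemma \ref{NT}). The second is the number $p$ near $2$ for which
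\begin{equation}\label{angular}
(1-\mu\omega_1)\Phi(\omega)=\frac2\pi\int_{S^2}(\omega\cdot\omega')_+^{p+1}\,\Phi(\omega')\,d\omega'
\end{equation}
has a positive solution on $S^2$. By Lemma \ref{plem}, $p=2+\frac{20}3\mu^2+O(\mu^4)$. We set
\begin{equation}
\kappa=p/\mu,\qquad X(x)=x+\int_x^\infty(1-\rho)\,dy,
\end{equation}
and, for $V\in\RR^3$,
\begin{equation}
\Psi(V)=\int_0^1\Psi_0(tV)\,\frac{dt}t,\qquad \Psi_0(V)=V_1+\sqrt{V_1^2+|V|}.
\end{equation}
Direct integration gives
\begin{equation}\label{Psisize}
\Psi(V)\asymp
\begin{cases}
(V_1)_++\sqrt{|V|},& V_1\ge-\sqrt{|V|},\\[2pt]
\dfrac{|V|}{|V_1|}\Big(1+\log\dfrac{V_1^2}{|V|}\Big),& V_1<-\sqrt{|V|}.
\end{cases}
\end{equation}
We can now state the main theorem.

\begin{theo}\label{main}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the profile $f$ of \eqref{MZ} has the following properties.

(i) With constants independent of $\eps$,
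\begin{equation}\label{endpoint}
0<f\le(1+C\eps)M\quad\text{on }\RR\times\RR^3,
\end{equation}
and \eqref{MZ} holds with $M^{1-\eta}$ replaced by $\la\xi\ra^{n_k}M$, for suitable $n_k$ with $n_0=3$.

(ii) As $x\to+\infty$, $(f/M)(x,e^{x/\kappa}V)$ converges uniformly in $V\in\RR^3$ to a continuous positive function $H(V)$, with $H(0)=1$ and $H\to0$ at infinity.

(iii) For each unit vector $\omega$ with $\omega_1<0$ there is $\cA(\omega)\in(0,\infty)$ such that, for every $x\in\RR$,
\begin{equation}\label{power}
f(x,r\omega)=\big(\cA(\omega)+o(1)\big)\,e^{X(x)/|\omega_1|}\,r^{-\kappa/|\omega_1|}\,M(r\omega),\qquad r\to\infty.
\end{equation}

(iv) For each $x_0\in\RR$ there are $c,C>0$, depending on $\eps$ and $x_0$, such that for all $x\ge x_0$ and $\xi\in\RR^3$,
\begin{equation}\label{twosided}
c\exp\big(-C\Psi(e^{-x/\kappa}\xi)\big)\le\frac{f(x,\xi)}{M(\xi)}\le C\exp\big(-c\Psi(e^{-x/\kappa}\xi)\big).
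\end{equation}
\end{theo}

The weight in \eqref{endpoint} is optimal, since $f\to M$ downstream. Polynomial factors are necessary in the second assertion of (i), since (iv) gives $\sup_\xi|f-M|/M\ge1$ at every $x$. By (ii), the downstream Maxwellian is filled in only up to speeds of order $e^{x/\kappa}$. Beyond this front, $\log(M/f)$ is of order $\log|\xi|$, $|\xi|^{1/2}$ or $|\xi|$ along rays with $\omega_1<0$, $\omega_1=0$ or $\omega_1>0$, respectively.

At the level of the Gaussian rate, no smallness is needed.

\begin{theo}\label{large}
Let $f$ be a continuous pointwise solution of \eqref{Bode}, of any amplitude, with $0\le f\le C\la\xi\ra^{-7}$ and with limits attained locally uniformly in $\xi$. Then $f>0$, and there is $T_*\in[1,\infty)$ such that
\[
f\le C_\eta\, e^{-(1-\eta)|\xi|^2/2T_*}\ \text{ on }\RR\times\RR^3\text{ for all }\eta>0,
\qquad
\lim_{|\xi|\to\infty}\frac{\log f(x,\xi)}{|\xi|^2}=-\frac1{2T_*},
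\]
the limit being locally uniform in $x$.
\end{theo}

Weak Boltzmann shocks were constructed by Nicolaenko and Thurber \cite{NT} and by Caflisch and Nicolaenko \cite{CN}, in spaces with square-root Maxwellian weight. Their positivity is due to Liu and Yu \cite{LY1}. Since \cite{MZ}, they have been obtained from center manifolds \cite{LY2,PZ}. The construction has also been extended to the Landau equation \cite{ABN}, to non-cutoff kernels \cite{W}, and to soft potentials and mixtures \cite{DLZ}. To our knowledge, the velocity bounds in all these works lose a power of the Maxwellian, and none gives a matching lower bound. For a relaxation model, Narasimha \cite{N} studied by formal expansions the failure of the Chapman--Enskog distribution for fast molecules in a weak shock. The front in (ii) is a spatial counterpart of the formation of Maxwellian tails in time considered by Krook and Wu \cite{KW}.

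Our proof uses the maximum principle for the gain term with frozen collision frequency, an idea taken from Gamba, Panferov and Villani \cite{GPV}. The difficulty at the endpoint is that multiples of $M$ lying above $f$ are not supersolutions, because the gas inside the shock is less dense than downstream. We compensate by using that it is also colder. This requires a description of $f-M$ with small \emph{relative} error all the way to $x=+\infty$, which we derive in Section \ref{slow}, following the reduction of \cite{NT,CN}. The remaining estimates rest on the geometry of fast collisions: read backward in time, a fast molecule splits into two with nearly perpendicular velocities. A molecule with $\xi_1<0$ can come from the front $x=\kappa\log|\xi|$ in a single flight, which produces \eqref{power}. For $\xi_1>0$, conservation of momentum prevents all of its ancestors from doing so. The subadditivity of $\Psi$ expresses this obstruction.

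Two questions remain open. We do not identify the best constants in the exponents of \eqref{twosided} for $\omega_1\ge0$. More importantly, Theorem \ref{large} is an a priori statement, and we prove $T_*=1$ only for weak shocks. We do not know whether $f\le CM$ holds at every Mach number.

\section{The collision operator at high velocity}

Except in Section \ref{other}, $f$ is the profile of \eqref{MZ} and $\eps$ is small. In particular $|f|\le2M^{3/4}$, and $\nu_f=(1+O(\eps))\nu$, where $\nu:=\nu_M$. Constants are independent of $\eps$ until further notice. We write $\xi=r\omega$ with $|\omega|=1$, and $\la\xi\ra=(1+r^2)^{1/2}$. Note that $\nu\asymp\la\xi\ra$, $\nu=r+O(1)$ and $\nu_f=\rho r+O(1)$.

\subsection{Fast collisions}

For given $\xi$, let $\EE$ denote expectation under the probability measure $\nu^{-1}|\xi-\xi_*|M(\xi_*)\,d\sigma\,d\xi_*$. Primes denote evaluation at $\xi'$, $\xi_*'$. Since $M'M_*'=MM_*$, the ratio $h=f/M$ satisfies
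\begin{equation}\label{heq}
\xi_1\D_xh+\nu_fh=\nu\,\EE[h'h_*'],
\end{equation}
or, after integration along characteristics,
\begin{equation}\label{duh}
h(x,\xi)=\int_0^\infty\nu\, e^{-\int_0^t\nu_f(x-s\xi_1,\xi)\,ds}\;\EE[h'h_*'](x-t\xi_1,\xi)\,dt.
\end{equation}
We denote by $\widehat\EE$ the average over $\sigma$ with $\xi_*=0$. Under $\widehat\EE$, $\xi=\xi'+\xi_*'$ is an orthogonal decomposition, with $\xi'$ uniform on the sphere of diameter $[0,\xi]$. Let $\cK_q\Phi$ be the right side of \eqref{angular} with $q$ in place of $p$, so that
\begin{equation}\label{harm}
\cK_q1=\frac4{q+2},\qquad \cK_q\omega_1=\frac4{q+3}\,\omega_1.
\end{equation}

\begin{lem}\label{fast}
(i) One has $\xi=\xi'+\xi_*'-\xi_*$, $|\xi'|^2+|\xi_*'|^2\ge r^2$, and $\EE e^{t|\xi_*|}\le C_t$ for all $t$.

(ii) For large $r$, with probability at least $1/2$, both $|\xi'|$ and $|\xi_*'|$ lie in $[0.4r,r]$.

(iii) For $\lambda>0$ and $0<t<2$, $\EE\la\lambda\xi'\ra^{-t}\le C_t\la\lambda\xi\ra^{-t}$.

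(iv) If $\varphi=r^q\Phi(\omega)$ with $q\ge1$ and $\Phi\in C^1(S^2)$, then $\EE[\varphi'+\varphi_*']=r^q\cK_q\Phi+O(r^{q-1}\|\Phi\|_{C^1})$ for $r\ge1$.
\end{lem}

\begin{proof}
Part (i) is immediate. Setting $\xi_*=0$ moves $\xi'$ and $\xi_*'$ by at most $|\xi_*|$, and $|\xi-\xi_*|/\nu=1+O(\la\xi_*\ra/r)$. Under $\widehat\EE$ we have $\xi'=r(\omega\cdot\omega')\omega'$, where $\omega'$ has density $\pi^{-1}(\omega\cdot\omega')_+$. In particular $|\xi'|^2/r^2$ is uniform on $[0,1]$. This gives (ii) and (iv). Finally, a sphere meets a ball of radius $s$ in area at most $4\pi s^2$. So $|\xi'|\le s$ has probability at most $4s^2\nu^{-1}\int M_*|\xi-\xi_*|^{-1}d\xi_*\le Cs^2r^{-2}$, which implies (iii).
\end{proof}

\begin{lem}\label{chain}
If $0<|V|<|U|$, there is a finite chain $V=V^0,\dots,V^n=U$ with $V^{i+1}-V^i\perp V^i$.
\end{lem}

\begin{proof}
Work in a plane containing $V$ and $U$. A step turning by an angle $\vartheta$ divides the length by $\cos\vartheta$. Many small turns reach the direction of $U$ with arbitrarily small change of length. Two opposite turns then adjust the length.
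\end{proof}

\subsection{Comparison}

Recall Carleman's representation \cite{C},
\begin{equation}\label{carl}
Q^+(f_1,f_2)(\xi)=\frac1\pi\int_{\RR^3}\frac{f_1(\xi')}{|\xi-\xi'|}\int_{\xi+(\xi'-\xi)^\perp}f_2(\xi_*')\,d\xi_*'\,d\xi'.
\end{equation}
In the inner integral, $\xi_*=\xi'+\xi_*'-\xi$ also runs over a plane. Any Maxwellian $m$ satisfies
\begin{equation}\label{gauss}
m(\xi_*')=m(\xi)m(\xi_*)/m(\xi').
\end{equation}
Taking $m=M^{1/2}$, we get $Q^+(M^{3/4},M^{1/2})\le CM^{1/2}$.

\begin{lem}\label{max}
There is an absolute constant $R_0$ with the following property. Let $I=\RR$ or $[0,\infty)$, and let $D\subset I\times\{r>R_0\}$ be open in $\RR\times\RR^3$. Let $\tilde\nu\ge\nu/2$ be continuous and $0\le f_0\le4M^{3/4}$. Suppose that $w\le CM^{1/2}$ is continuous on $I\times\RR^3$ and locally Lipschitz in $x$, and that
\[
\xi_1\D_xw+\tilde\nu w\le Q^+(f_0,w_+)\ \text{ in }D,\qquad w\le0\ \text{ outside }D.
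\]
Then $w\le0$.
\end{lem}

\begin{proof}
Let $N=\sup w_+M^{-1/2}$. Integrating along the backward characteristic for as long as it stays in $D$, we find $w\le CNM^{1/2}/\nu$ in $D$, with an absolute $C$. Thus $N\le CN/R_0$.
\end{proof}

For small $\eps$, $f>0$ on $\{r\le R_0\}$. The lemma with $w=-f$, $\tilde\nu=\nu_f$ and $f_0=2|f|$ therefore recovers $f\ge0$. For a positive function $F$, define
\begin{equation}
\cN[F]=\frac{\xi_1}\nu\,\D_x\log F+1-\frac{\EE[F'F_*']}F.
\end{equation}

\begin{cor}\label{comp}
Let $I$, $D$ be as above, and let $F>0$ and $0\le G\le1$ be bounded, continuous, and locally Lipschitz in $x$.

(i) If $\cN[F]\ge1-\nu_f/\nu$ in $D$ and $h\le F$ outside $D$, then $h\le F$.

(ii) If $\xi_1\D_xG+\nu_fG\le\nu\,\EE[G'G_*']$ in $D$ and $G\le h$ outside $D$, then $G\le h$.
\end{cor}

\begin{proof}
We have $h'h_*'-F'F_*'\le h'(h_*'-F_*')_++h_*'(h'-F')_+$. Apply Lemma \ref{max} to $M(h-F)$ with $f_0=2f$, and likewise to $M(G-h)$ with $f_0=2M$.
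\end{proof}

\begin{cor}\label{weights}
Let $n\ge3$, $\tilde\nu\ge0.99\nu$, $0\le f_0\le2.1M$, and let $\theta(x)>0$ be bounded, with $|\xi_1\D_x\theta|\le\nu\theta/100$. If $w$ has the regularity above and satisfies, on $\RR\times\RR^3$,
\[
|w|\le\theta M^{1/2},\qquad |\xi_1\D_xw+\tilde\nu w-Q^+(f_0,w)|\le\nu\theta\la\xi\ra^nM,
\]
then $|w|\le C_n\theta\la\xi\ra^nM$.
\end{cor}

\begin{proof}
Let $W=\theta\la\xi\ra^nM$. By Lemma \ref{fast}(iv) and \eqref{harm}, $Q^+(f_0,W)\le(0.84+o(1))\nu W$ as $r\to\infty$. Hence $\xi_1\D_xW+\tilde\nu W-Q^+(f_0,W)\ge\nu W/10$ outside a ball depending only on $n$. Apply Lemma \ref{max} to $\pm w-C_nW$ with $C_n$ large.
\end{proof}

\section{The slow mode}\label{slow}

\subsection{The linearized operator}

The perturbation $g=h-1$ solves $\xi_1\D_xg+Lg=\Gamma(g)$, where
\[
Lg=\nu g-\nu\,\EE[g'+g_*']+\nu_{Mg}=:\nu g-Kg,\qquad \Gamma(g)=\nu\,\EE[g'g_*']-\nu_{Mg}\,g.
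\]
Let $(\cdot,\cdot)$ be the scalar product of $L^2(M\,d\xi)$, and set
\[
\|g\|_\nu^2=(\nu g,g),\qquad \|g\|_{1/\nu}^2=(\nu^{-1}g,g),\qquad |g|_\infty=\sup\la\xi\ra^3M^{1/2}|g|,
\]
so that $\|g\|_\nu\le C|g|_\infty$. We use the following classical facts \cite[Chapter 3]{Gl}. The operator $L$ is symmetric and bounded from $\|\cdot\|_\nu$ to $\|\cdot\|_{1/\nu}$. Its kernel $\UU$ is spanned by $1,v_1,v_2,v_3,|v|^2$. If $\Pi$ is the orthogonal projection on $\UU$ and $g^\perp=\Pi^\perp g=g-\Pi g$, then $(Lg,g)\ge c\|g^\perp\|_\nu^2$. The kernel of $M^{1/2}KM^{-1/2}$ is bounded in absolute value by $C|\xi-\xi_*|^{-1}e^{-c|\xi-\xi_*|^2}$. Lastly, $\Pi\Gamma(g)=0$ and $|\nu^{-1}\Gamma(g)|_\infty\le C|g|_\infty^2$.

The kernel bound implies, for every $\tau>0$,
\begin{equation}\label{interp}
|\nu^{-1}Kg|_\infty\le\tau|g|_\infty+C_\tau\|\xi_1g\|_{1/\nu}.
\end{equation}
Indeed, for large $\xi$ the factor $\nu^{-1}$ is small. For bounded $\xi$, the region where $|\xi_{*1}|$ is small or $|\xi_*|$ is large contributes at most $\tau|g|_\infty$, and the Cauchy--Schwarz inequality applies to the rest.

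Since $\Pi(v_1|v|^2)=5v_1$ and $\Pi(v_1^2)=|v|^2/3$, the function
\[
\ell=|v|^2-\sqrt{15}\,v_1
\]
satisfies $\Pi\xi_1\ell=-\eps\ell$. The other eigenvalues of $\Pi\xi_1$ on $\UU$ are $u$ (three times) and $u+\sqrt{5/3}$. Let $\chi=L^{-1}(v_1\ell)^\perp\ne0$ and $d=(L\chi,\chi)/(\ell,\ell)>0$. The next lemma goes back to \cite{NT}.

\begin{lem}\label{NT}
There are $\mu=\eps/d+O(\eps^2)$ and $\phi$ such that $L\phi=\mu\xi_1\phi$, $|\phi-\ell|_\infty\le C\eps$ and $\|\phi^\perp-\mu\chi\|_\nu\le C\eps^2$.
\end{lem}

\begin{proof}
For small $\mu$, coercivity solves the $\Pi^\perp$ component of the equation as $\phi^\perp=\mu\cB\,\Pi\phi$, with $\cB=(L-\mu\Pi^\perp\xi_1\Pi^\perp)^{-1}\Pi^\perp\xi_1$. It remains to place $\Pi\phi$ in the kernel of the symmetric matrix $\Pi\xi_1+\mu\Pi\xi_1\cB$ on $\UU$. This matrix has a simple eigenvalue $-\eps+d\mu+O(\eps^2+\mu^2)$, with eigenvector $\ell+O(\mu)$. The Implicit Function Theorem gives $\mu$, $\phi$, and the bounds in $\|\cdot\|_\nu$. Three applications of the identity $(\nu-\mu\xi_1)(\phi-\ell)=K(\phi-\ell)+\mu\xi_1\ell$, with the kernel bound, give the estimate in $|\cdot|_\infty$.
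\end{proof}

\subsection{The basic estimate}

\begin{prop}\label{aprop}
There is a $C^1$ function $a(x)$ such that
\begin{equation}\label{abds}
0<a\le C\eps,\qquad |\D_xa+\mu a|\le Ca^2,\qquad |g+a\phi|_\infty\le Ca^2.
\end{equation}
Moreover, $\inf_{x\le0}a>0$, and $e^{\mu x}a\to a_\infty\in(0,\infty)$ as $x\to+\infty$.
\end{prop}

\begin{proof}
{\bf a)} Set $a=-(L\phi,g)/(L\phi,\phi)$ and $w=g+a\phi$, so that $(L\phi,w)=0$. The fluxes $\Pi\xi_1g$ are constant and vanish at $+\infty$, and $\Pi\xi_1\phi=0$. Hence $\Pi\xi_1w=0$. Pairing the equation with $\phi$ and using $(L\phi,\phi)\asymp\eps^2$, we find
\[
\D_xa+\mu a=-\mu\,(\Gamma(g),\phi^\perp)/(L\phi,\phi)=O(|g|_\infty^2).
\]
Therefore
\begin{equation}\label{weq}
\xi_1\D_xw+Lw=S:=\Gamma(g)+(\D_xa+\mu a)\xi_1\phi,\qquad |\nu^{-1}S|_\infty\le C|g|_\infty^2.
\end{equation}

We claim that $(Lw,w)\ge c\|w\|_\nu^2$. Write $\Pi w=t\ell+w_1$ with $w_1\perp\ell$. The relation $\Pi\xi_1w=0$ gives $\|w_1\|_\nu\le C\|w^\perp\|_\nu$ and $\eps t(\ell,\ell)=(L\chi,w^\perp)$. The relation $(L\phi,w)=0$ gives $|(L\chi,w^\perp)|\le C\eps\|w^\perp\|_\nu$. Thus $|t|\le C\|w^\perp\|_\nu$, and the claim follows.

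{\bf b)} Fix a small $\delta>0$, independent of $\eps$, and put
\[
m(x)=\sup_ye^{-\delta|x-y|}|g(y)|_\infty.
\]
Then $0<m\le C\eps$ and $m(y)\le e^{\delta|x-y|}m(x)$. By a),
\[
\tfrac12\D_x(\xi_1w,w)+c\|w\|_\nu^2\le Cm^4.
\]
Integration against $e^{-5\delta|x-x_0|}$ yields $\int_{|x-x_0|\le1}\|w\|_\nu^2\,dx\le Cm(x_0)^4$. By \eqref{weq}, the same bound holds with $\|\xi_1\D_xw\|_{1/\nu}$ in place of $\|w\|_\nu$. Sobolev embedding in $x$ gives $\|\xi_1w\|_{1/\nu}\le Cm^2$.

Next, $w=\int_0^\infty e^{-\nu t}(Kw+S)(x-t\xi_1,\xi)\,dt$, and we may assume $4\delta|\xi_1|\le\nu$. By \eqref{interp}, the function $N(x)=\sup_ye^{-2\delta|x-y|}|w(y)|_\infty$ satisfies $N\le2\tau N+C_\tau m^2$. Hence $|w|_\infty\le Cm^2$.

{\bf c)} It follows that $|a|\le Cm$ and $|\D_xa|\le C\eps m$. Therefore
\[
|g(y)|_\infty\le C|a(y)|+C\eps m(y)\le C|a(x)|+C\eps e^{\delta|x-y|}m(x),
\]
so that $m\le C|a|$. In particular $a$ never vanishes. Also $\rho-1=(g,1)=-3a(1+O(\eps))$, and this has a negative limit at $-\infty$. We obtain \eqref{abds} and $\inf_{x\le0}a>0$. Finally, $a\to0$ at $+\infty$, so $\D_x\log a=-\mu+O(a)$ shows that $a$ is integrable there, and then that $\log a+\mu x$ converges.
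\end{proof}

Since $|g+a\ell|_\infty\le C\eps a$ and $\ell\ge r^2/2-C$, we deduce:

\begin{cor}
There are absolute constants $C_1$, $B_0$ such that, for any $R$ and all $\eps\le\eps_0(R)$,
\begin{equation}\label{core}
|\nu_f-\nu|\le C_1a\nu\ \text{ everywhere},\qquad
-C_Ra\le h-1\le a(B_0-r^2/2)\ \text{ for }r\le R.
\end{equation}
\end{cor}

\section{The Maxwellian bound}

Here and in Section \ref{barriers}, $R\ge R_0$ is a large absolute constant, and $\eps_0$ is chosen after $R$.

\begin{prop}\label{first}
With $B=4B_0+6$, one has $h\le F_1:=\dfrac{1+Ba}{1+ar}$ on $\RR\times\RR^3$.
\end{prop}

\begin{proof}
For $1/2\le t\le1$ we have $t\log F_1\ge a(B/4-r)$. So \eqref{core} gives
\begin{equation}\label{inner}
h\le e^{-a}F_1^t\qquad\text{for }r\le R,\quad 1/2\le t\le1.
\end{equation}
Let $r\ge R$. By Lemma \ref{fast}, $|\xi'|+|\xi_*'|$ is always at least $r$, and exceeds $1.1r$ with probability at least $1/2$. Hence
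\[
\EE\,\frac{1+ar}{(1+a|\xi'|)(1+a|\xi_*'|)}\le1-c\,\frac{ar}{1+ar}.
\]
Using $|\D_xa|\le C\eps a$ and $aR\le1$, we find, for $R$ large,
\begin{equation}\label{NF1}
\cN[F_1]\ge(c-C\eps)\frac{ar}{1+ar}-2Ba\ge\Big(\frac{cR}4-2B\Big)a\ge2C_1a.
\end{equation}
Corollary \ref{comp}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The upper bound in \eqref{endpoint} follows from Proposition \ref{first}. Strict positivity is contained in Proposition \ref{lower} below.

We next check that $M_{NS}$ obeys the same upper bound. Along the Navier--Stokes profile $(\bar\rho,\bar u,\bar T)$, one has $\bar\rho\bar u=u$, and $\bar u$ decreases to $u$ \cite{Gi}. The integrated momentum equation thus gives $u(\bar u-u)+u\bar T/\bar u\le1$, that is,
\[
1-\bar T\ge(\bar u-u)(\bar u-1/u)\ge(\bar u-u)/3.
\]
Consequently
\[
\log\frac{M_{NS}}M\le\log\frac{\bar\rho}{\bar T^{3/2}}+\frac{(\bar u-u)^2}{2(1-\bar T)}\le C\eps.
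\]
For $j\ge1$, the $j$th derivative of $(\bar\rho,\bar u,\bar T)$ is $O(\eps^{j+1}e^{-\delta_j\eps|x|})$; see \cite[Section 1]{MZ}. Therefore
\begin{equation}\label{dNS}
|\D_x^jM_{NS}|\le C_j\eps^{j+1}e^{-\delta_j\eps|x|}\la\xi\ra^{2j}M.
\end{equation}
The difference $w=f-M_{NS}$ solves
\[
\xi_1\D_xw+\nu_fw-Q^+(f+M_{NS},w)=-\nu_wM_{NS}-\xi_1\D_xM_{NS}.
\]
By \eqref{MZ}, Corollary \ref{weights} applies with $n=3$ and $\theta=C\eps^2e^{-\delta\eps|x|}$. This is the first bound for $k=0$.

For $k\ge1$, differentiation gives an equation for $\D_x^kw$ of the same form, with $f_0=2f$. In its source, $\D_x^kw$ appears only inside collision frequencies, which \eqref{MZ} controls. By \eqref{dNS} and induction, the source is $O(\eps^{k+2}e^{-\delta\eps|x|}\nu\la\xi\ra^{n_k}M)$ for some $\delta>0$ and $n_k\ge3$, and Corollary \ref{weights} applies again. The bounds on $f-M_\pm$ follow from these and \eqref{dNS}.
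\end{proof}

\section{The front}

\subsection{The exponent $p$}

\begin{lem}\label{plem}
For small $\mu$, \eqref{angular} has a solution with $p=2+\frac{20}3\mu^2+O(\mu^4)$ and $\Phi=1+O(\mu)$ in $C^1(S^2)$.
\end{lem}

\begin{proof}
The operator $\cK_2$ is compact on $C^1(S^2)$, with a symmetric irreducible Markov kernel. So $1$ is a simple isolated eigenvalue. It continues to a smooth eigenvalue of $\cK_p+\mu\omega_1$, which is even in $\mu$ by reflection. By \eqref{harm} and second-order perturbation theory, this eigenvalue is
\[
\frac4{p+2}+\frac{1/3}{1-4/5}\,\mu^2+O(\mu^4+|p-2|\mu^2).
\]
Set it equal to $1$ and solve for $p$.
\end{proof}

Put $\Theta(\xi)=r^p\Phi(\omega)$ and
\[
\cR\varphi=\mu\xi_1\varphi/\nu+\EE[\varphi'+\varphi_*']-\varphi.
\]
By Lemma \ref{fast}(iv) and $\cK_{3/2}1=8/7$, we have for $r\ge R$
\begin{equation}\label{Rbds}
\cR\Theta=O(r^{p-1}),\qquad \cR\,r^{3/2}\ge r^{3/2}/8,\qquad \cR1=1+O(\eps).
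\end{equation}
We may assume $2<p<9/4$.

\subsection{Barriers}\label{barriers}

\begin{prop}\label{second}
There are $C_\eps,\tau>0$, depending on $\eps$, such that
\begin{align}
h&\ge1-C_\eps e^{-\mu x}\la\xi\ra^p, && x\in\RR,\label{sub}\\
h&\le(1+Ba)(1+\tau e^{-\mu x}\Theta)^{-1/6}, && x\ge0.\label{super}
\end{align}
\end{prop}

\begin{proof}
{\bf a)} Fix an absolute $B_1$ such that $\varphi=\Theta-r^{3/2}+B_1\ge1$. By \eqref{Rbds}, $\cR\varphi\le-1$ for $r\ge R$. Let $\psi=\Lambda e^{-\mu x}\varphi$ and $G=(1-\psi)_+$. Since $G'G_*'\ge1-\psi'-\psi_*'$, in $D=\{r>R,\ \psi<1\}$ we have
\[
\xi_1\D_xG+\nu_fG-\nu\,\EE[G'G_*']\le\nu(\cR\psi+C_1a).
\]
As $e^{\mu x}a$ is bounded on $\RR$, this is nonpositive for $\Lambda$ large. For $\Lambda$ large, \eqref{core} also gives $G\le h$ outside $D$. Corollary \ref{comp}(ii) yields \eqref{sub}.

{\bf b)} Now let $\psi=\tau e^{-\mu x}(\Theta+r^{3/2})$ and $F_2=(1+\psi)^{-1}$. With $\Sigma=\psi'+\psi_*'$, one has the identity
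\[
\cN[F_2]=\frac{\cR\psi}{1+\psi}-\EE\,\frac{(\Sigma-\psi)^2}{(1+\Sigma)(1+\psi)}
+\EE\,\frac{(1+\psi)\psi'\psi_*'}{(1+\Sigma)(1+\psi')(1+\psi_*')}.
\]
Let $r\ge R$. The first term is nonnegative by \eqref{Rbds}. The third is at least $c\psi^2/(1+\psi)^2$ by Lemma \ref{fast}(ii). For the second, note that $\Sigma\ge c\psi$ always. Moreover $\EE(\Sigma/\psi-1)^2=O(\eps^2+1/r)$, by Lemma \ref{plem} and conservation of energy. So the third term absorbs the second, and $\cN[F_2]\ge0$ for every $\tau>0$.

Set $F=F_1^{1/2}F_2^{1/6}$. The arithmetic--geometric mean inequality and \eqref{NF1} give, for $r\ge R$,
\[
\cN[F]\ge\tfrac12\cN[F_1]+\tfrac16\cN[F_2]\ge C_1a.
\]
It remains to choose $\tau$ small. For $x\ge0$ and $r\le R$ we then have $\psi\le a$, so $h\le F$ by \eqref{inner}. For $x=0$ and $r\ge R\ge2B$, we have $F_1^{-3}\ge1+(ar/4)^3\ge1+\psi$, so $h\le F_1\le F$. Corollary \ref{comp}(i) on $[0,\infty)$ gives \eqref{super}.
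\end{proof}

From now on $\eps$ is fixed, and constants may depend on it, except those implicit in $O(\eps)$. Let $\lambda(x)=\min(1,e^{-x/\kappa})$. Proposition \ref{first} for $x\le0$ and \eqref{super} for $x\ge0$ give
\begin{equation}\label{third}
h\le C_0\la\lambda(x)\xi\ra^{-1/3}\qquad\text{on }\RR\times\RR^3.
\end{equation}
They also give, with \eqref{sub}, $|g|\le Ca\la\xi\ra^p$. By \eqref{abds}, $\phi$ is the locally uniform limit of $-g/a$ as $x\to+\infty$. It is therefore continuous, and
\begin{equation}\label{phibds}
c\,\Theta-B\le\phi\le C\la\xi\ra^p.
\end{equation}
The source in \eqref{weq} is thus $O(\nu a^2\la\xi\ra^{2p})$. Corollary \ref{weights}, applied to $M(g+a\phi)$ with $\tilde\nu=\nu$, $f_0=2M$ and $\theta=Ca^2$, shows that
\begin{equation}\label{expand}
|h-1+a\phi|\le Ca^2\la\xi\ra^{2p}.
\end{equation}

\subsection{Convergence}

\begin{lem}\label{ratio}
The ratio $\phi/\Theta$ has a limit $c_*\in(0,\infty)$ as $r\to\infty$.
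\end{lem}

\begin{proof}
Let $c_*$ be the upper limit, attained along points $r_j\omega_j$ with $\omega_j\to\bar\omega$. It is positive and finite by \eqref{phibds}. The functions $\phi_j(V)=r_j^{-p}\phi(r_jV)$ are bounded by $C(|V|^p+r_j^{-p})$. We may assume that they converge weak-$*$ on bounded sets.

{\bf a)} The convergence is locally uniform. Indeed, the equation $L\phi=\mu\xi_1\phi$ gives $\cR\phi=O(1)$, that is,
\[
\phi=2(1-\mu\xi_1/\nu)^{-1}\EE\phi'+O(1).
\]
Use this twice, starting at $\xi=r_jV_j$ with $V_j\to V\ne0$. For fixed values of the two collision partners, we meet integrals $\iint\phi_j(T_j)\,k_j\,d\sigma_1\,d\sigma_2$. The weights $k_j$ converge boundedly almost everywhere. Locally in $C^1$ on the set $V'\ne0$,
\[
T_j\to T=\tfrac12(V'+|V'|\sigma_2),\qquad V'=\tfrac12(V+|V|\sigma_1).
\]
The map $T:S^2\times S^2\to\RR^3$ is a submersion off the null set where $V'=0$ or $\sigma_2+V'/|V'|$ is parallel to $\sigma_1$. Remove a neighborhood of this set of arbitrarily small measure. By the Implicit Function Theorem, the images of the remaining measures under $T_j$ have densities converging in $L^1$. So the integrals converge. By dominated convergence in the partners, $\phi_j(V_j)$ has a limit depending only on $V$, as required.

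{\bf b)} The limit $\phi_\infty$ is continuous. Both $\phi_\infty$ and $\Theta$ solve $(1-\mu\omega_1)\varphi=2\widehat\EE\varphi'$. Moreover $\phi_\infty\le c_*\Theta$, with equality at $\bar\omega$. Equality at a point $U$ forces equality on the sphere of diameter $[0,U]$. By Lemma \ref{chain}, $\phi_\infty=c_*\Theta$ on the closed unit ball.

{\bf c)} Fix $A$ such that $20|V|^{3/2}-A\Theta(V)\le1$ for all $V$. For $0<t<1$, put
\[
W=(c_*-At)\Theta+t\,r_j^p\big(20(r/r_j)^{3/2}-2\big).
\]
For large $j$, b) gives $W\le c_*\Theta-tr_j^p\le\phi$ on $r\le r_j$. On $r\ge r_j$, \eqref{Rbds} gives
\[
\cR W\ge\tfrac14t\,r_j^{p-3/2}r^{3/2}-Cr^{p-1}\ge\cR\phi.
\]
Apply Lemma \ref{max} to the $x$-independent function $M(W-\phi)$, with $\tilde\nu=\nu-\mu\xi_1$ and $f_0=2M$. We get $W\le\phi$, hence $\liminf\phi/\Theta\ge c_*-At$. Let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
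We use half-relaxed limits, as in \cite{BP}. Let $\overline H(V)$ and $\underline H(V)$ be the upper and lower limits of $h(x,e^{x/\kappa}U)$ as $x\to+\infty$ and $U\to V$. They lie in $[0,1]$. By \eqref{expand} and Lemma \ref{ratio}, both are of the form
\[
1-a_\infty c_*\Theta(V)+O(|V|^{2p}).
\]
Thus $\Delta=\overline H-\underline H\le C|V|^{2p}$. Fatou's lemma in \eqref{duh} gives, for $V=|V|\omega\ne0$,
\[
\overline H(V)\le\int_0^\infty e^{-t}\,\widehat\EE[\overline H'\overline H_*'](e^{t\omega_1/\kappa}V)\,dt,
\]
and the reverse inequality for $\underline H$. Subtracting,
\[
\Delta(V)\le\int_0^\infty e^{-t}\,\widehat\EE[\Delta'+\Delta_*'](e^{t\omega_1/\kappa}V)\,dt.
\]
The operator on the right multiplies $|V|^{2p}$ by $\frac4{2p+2}(1-2\mu\omega_1)^{-1}\le\frac34$. Iteration gives $\Delta=0$. So the convergence is locally uniform, with a continuous limit $H$. By \eqref{third}, it is uniform and $H$ vanishes at infinity. Positivity of $H$ follows from Proposition \ref{lower}.
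\end{proof}

\section{Upper bounds beyond the front}

In this section $V=\lambda(x)\xi$, and likewise $V'=\lambda\xi'$, $V_*'=\lambda\xi_*'$.

\subsection{A subadditive barrier}

\begin{prop}\label{upper}
There is $\alpha>0$ such that $h\le Ce^{-\alpha\Psi(V)}$ on $\RR\times\RR^3$.
\end{prop}

\begin{proof}
The function $\sqrt{V_1^2+|V|}$ is the Euclidean norm of a pair of nonnegative subadditive functions, so it is subadditive. Hence so are $\Psi_0$ and $\Psi$, and
\[
\Psi(V)\le\Psi(V')+\Psi(V_*')+C\la\xi_*\ra.
\]
Let $F=2C_0\la V\ra^{-1/3}e^{-\alpha\Psi(V)}$ with $0<\alpha\le1$. By Lemma \ref{fast}(i), (iii) and the Cauchy--Schwarz inequality, uniformly in $\alpha$,
\[
\EE[F'F_*']/F\le C\,\EE\big[e^{C|\xi_*|}\la V'\ra^{-1/3}\big]\le C\la V\ra^{-1/3}.
\]
Also $0\le\D_x\log F\le\kappa^{-1}(\frac13+\Psi_0(V))$, and $|\omega_1|\Psi_0(V)\le\frac12$ when $\omega_1<0$. Thus $\xi_1\D_x\log F\ge-r/\kappa$, and
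\[
\cN[F]\ge1-O(\eps)-C\la V\ra^{-1/3}\ge\tfrac12
\]
on $D=\{|V|>A\}$, for some $A\ge R_0$ independent of $\alpha$. For $\alpha$ small, \eqref{third} gives $h\le F$ outside $D$. Apply Corollary \ref{comp}(i).
\end{proof}

\subsection{The power law}

For $N\ge1/3$, let $s_N(\xi)=\kappa/\max(-\omega_1,\kappa/N)$. This is a Lipschitz function of $\omega$ with values in $[1/3,N]$. It equals $\kappa/|\omega_1|$ when $\omega_1\le-\kappa/N$.

\begin{prop}\label{boot}
For every $N\ge1/3$, on $\RR\times\RR^3$,
\begin{equation}\label{PN}
h\le C_N\la V\ra^{-s_N(\xi)},\qquad \EE[h'h_*']\le C_N\la V\ra^{-s_N(\xi)-1/6}.
\end{equation}
\end{prop}

\begin{proof}
The first bound for $N=1/3$ is \eqref{third}. We show that the first bound implies the second, and that the second implies the first with $N+1/12$ in place of $N$. We may assume $|V|\ge2$.

{\bf a)} By symmetry, consider collisions with $|\xi_*'|\le|\xi'|$, so that $|V'|\ge|V|/\sqrt2$. We claim that
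\begin{equation}\label{pair}
h'h_*'\le Ce^{C|\xi_*|}\,|V|^{-s_N(\xi)}\la V_*'\ra^{-1/6}.
\end{equation}
The second bound then follows from Lemma \ref{fast}(i), (iii). Put $\vartheta=|\xi_*'|/r$, and note that $|V|^{|\xi_*|/r}\le e^{|\xi_*|}$. There is $\Lambda=\Lambda(N)$ such that $|s_N(\xi')-s_N(\xi)|\le\Lambda(\vartheta+|\xi_*|/r)$.

If $\Lambda\vartheta\le1/6$, then $|V|^{\Lambda\vartheta}=|V_*'|^{\Lambda\vartheta}\vartheta^{-\Lambda\vartheta}\le C\la V_*'\ra^{1/6}$. Using \eqref{third} for $h_*'$ gives \eqref{pair}.

If $\Lambda\vartheta>1/6$, then $|V'|\ge|V_*'|\ge c|V|$. With $\gamma=\kappa/s_N(\xi)$, conservation of momentum gives
\[
-\xi_1'-\xi_{*1}'\le\gamma r+|\xi_*|\le(\gamma+|\xi_*|/r)(|\xi'|+|\xi_*'|).
\]
So $s_N\ge s_N(\xi)-C|\xi_*|/r$ at one of the two velocities $\xi'$, $\xi_*'$. Using \eqref{third} at the other gives \eqref{pair} again.

{\bf b)} Let $s=s_N(\xi)+1/6$ and $\tilde s=s_{N+1/12}(\xi)\le s-1/12$. Suppose first that $\omega_1\ge-\gamma_0$, with $\gamma_0=\gamma_0(N)$ small. Then $\la\lambda(x-t\xi_1)\xi\ra^{-s}\le e^{\nu t/4}\la V\ra^{-s}$, and \eqref{duh} gives $h\le C\la V\ra^{-s}$.

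Now let $\gamma=-\omega_1\ge\gamma_0$. Since $\D_xX=\rho$,
\begin{equation}\label{optical}
\int_x^y\frac{\nu_f}{|\xi_1|}=\frac{X(y)-X(x)}\gamma+O\Big(\frac{y-x}r\Big),\qquad y\ge x,
\end{equation}
and $X(y)-y\to0$ as $y\to+\infty$. For $x\ge0$, integrate \eqref{heq} over $y=x+\kappa z$, $0\le z\le z_1:=\log|V|$, using $h\le2$ at the endpoint. As $\tilde s\le\kappa/\gamma$,
\[
h\le Ce^{-\kappa z_1/\gamma}+C\int_0^{z_1}e^{-\kappa z/\gamma}e^{-s(z_1-z)}\,dz\le Ce^{-\tilde sz_1}.
\]
For $x<0$, integration over $[x,0]$ gives $h(x,\xi)\le h(0,\xi)+C\la\xi\ra^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\gamma=|\omega_1|$ and $N\ge\kappa/\gamma$. In \eqref{duh}, substitute $x-t\xi_1=\kappa\log r+z$. By \eqref{optical} and Theorem \ref{main}(ii),
\[
r^{\kappa/\gamma}h(x,r\omega)\longrightarrow e^{X(x)/\gamma}\cA(\omega),\qquad
\cA(\omega)=\frac1\gamma\int_\RR e^{-z/\gamma}\,\widehat\EE[H'H_*'](e^{-z/\kappa}\omega)\,dz.
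\]
Dominated convergence applies: the integrand is $O(e^{z/6\kappa})$ for $z\le0$, by the second bound in \eqref{PN}, and $O(e^{-z/2})$ for $z\ge0$. Finally, $\cA>0$ because $H$ is close to $1$ near the origin.
\end{proof}

\section{Lower bounds}

Following the spreading method of \cite{C,PW}, we build fast molecules from slower ones. Free flights from the front allow us to do so with no loss in the Gaussian rate.

\subsection{Merging}

\begin{lem}\label{merge}
Let $r\ge1$, $0<\zeta\le1$, and $\xi=z+z_*$ with $z\perp z_*$. Then
\[
h(x,\xi)\ge c\,\zeta^6\inf\big\{h(y,\xi')h(y,\xi_*'):\ |y-x|\le\zeta,\ |\xi'-z|\le\zeta r,\ |\xi_*'-z_*|\le\zeta r\big\}.
\]
The same holds with $f$ in place of $h$, for any nonnegative solution with $\nu_f\le C\la\xi\ra$.
\end{lem}

\begin{proof}
Write $z=\frac12(\xi+r\sigma_0)$. In the integral along the characteristic, keep only $t\le\zeta/r$, $|\xi_*|\le\zeta/2$ and $|\sigma-\sigma_0|\le\zeta$.
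\end{proof}

\begin{lem}\label{rec}
Let $\beta$ be finite and nondecreasing, with $\beta(n)\le2\beta(n/2+3\sqrt n)+Cn^{2/3}$ for large $n$. Then $\beta(n)\le C'n$ for $n\ge1$.
\end{lem}

\begin{proof}
For large $n$, the increasing function $J(n)=n-n^{3/4}$ satisfies
\begin{equation}\label{J}
J(n)\ge2J(n/2+3\sqrt n)+n^{3/4}/6.
\end{equation}
Take $n_1$ large, then $A\ge1$ with $\beta\le AJ$ on $[n_1/2,n_1]$. This bound extends to all $n\ge n_1$ by induction.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
On $\RR\times\RR^3$, $h\ge c\exp\big(-C\Psi(e^{-x/\kappa}\xi)\big)$.
\end{prop}

\begin{proof}
Define
\[
\cD(V)=\max\Big(1,\ \sup_{x\in\RR}\big[-\log h(x,e^{x/\kappa}V)\big]\Big)\in[1,\infty].
\]
Since $h\ge1/2$ for $r\le1$, only points with $r\ge1$ matter in the supremum. By \eqref{sub}, $\cD=1$ near the origin. Lemma \ref{merge}, applied with $\zeta/3$ to allow for the change of scale between $x$ and $y$, gives for $V=W+W_*$ and $W\perp W_*$
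\begin{equation}\label{M}
\cD(V)\le\sup_{|U-W|\le\zeta|V|}\cD(U)+\sup_{|U-W_*|\le\zeta|V|}\cD(U)+C\log(2/\zeta).
\end{equation}
Dropping the gain term in \eqref{heq} gives, for $V_1<0$ and $0<t\le1$,
\begin{equation}\label{S}
\cD(V)\le\cD(tV)+C\frac{|V|}{|V_1|}\log\frac1t.
\end{equation}
Let $\beta(n)$ be the supremum of $\cD$ on $\{|V|\le n\}$, and $\beta_-(n)$ the supremum on $\{|V|\le n,\ V_1\le0\}$. Taking $|W|=|W_*|$ and $\zeta=1/20$ in \eqref{M} gives $\beta(n)\le2\beta(0.8n)+C$. So $\beta$ is finite.

{\bf a)} We claim that for $|V|=n\ge100$, $V_1\le\frac45n$ and $0<t\le\frac12$,
\begin{equation}\label{turn}
\cD(V)\le\beta\big((V_1)_++2\sqrt n\big)+\beta_-(2tn)+C\sqrt n\,\log(1/t).
\end{equation}
Write $V=n(\sin\vartheta\,e_1+\cos\vartheta\,e)$, with $e$ a unit vector orthogonal to $e_1$ and $-\pi/2\le\vartheta<\pi/3$. Put $\alpha=n^{-1/2}$. If $\vartheta\le-\alpha$, use \eqref{S}. Otherwise, take
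\[
W=n\sin(\vartheta+\alpha)(\cos\alpha\,e_1+\sin\alpha\,e),\qquad
W_*=n\cos(\vartheta+\alpha)(-\sin\alpha\,e_1+\cos\alpha\,e).
\]
Then $|W|\le(V_1)_++\sqrt n$ and $W_{*1}\le-\sqrt n/3$. Apply \eqref{M} with $\zeta=\alpha/6$, and then \eqref{S} on the ball about $W_*$.

{\bf b)} Let $V$ be any vector with $|V|=n$ large. Split it as $W,W_*=\frac12(V\pm ne)$, with $e$ a unit vector orthogonal to both $V$ and $e_1$. Both parts have length $n/\sqrt2$ and first component at most $n/2$. Apply \eqref{M} with $\zeta=n^{-1/2}$, and then \eqref{turn} with $t=1/(2n)$ on both balls. This gives
\[
\beta(n)\le2\beta(n/2+3\sqrt n)+C\sqrt n\log n.
\]
By Lemma \ref{rec}, $\beta(n)\le Cn$.

{\bf c)} Now \eqref{turn} with $t=1/4$ gives $\beta_-(n)\le\beta_-(n/2)+C\sqrt n$, hence $\beta_-(n)\le C\sqrt n$. Using \eqref{turn} again, or b) when $V_1\ge\frac45|V|$, we obtain for all $V$
\[
\cD(V)\le C\big(1+(V_1)_++\sqrt{|V|}\big).
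\]
For $V_1<-\sqrt{|V|}$, combine this with \eqref{S}, taking $t=|V|/V_1^2$. In view of \eqref{Psisize}, $\cD\le C(1+\Psi)$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
For $x\ge x_0$ we have $\lambda(x)\asymp e^{-x/\kappa}$. Since $\Psi$ is subadditive and increases along rays, $\Psi(\lambda\xi)\asymp\Psi(e^{-x/\kappa}\xi)$. The result follows from Propositions \ref{upper} and \ref{lower}.
\end{proof}

\section{Other amplitudes}\label{other}

We finish with the proof of Theorem \ref{large}. The mass flux $\int\xi_1f\,d\xi=u>0$ is constant. Together with $f\le C\la\xi\ra^{-7}$, this gives $\rho\ge c$, $\nu_f\asymp\la\xi\ra$ and $\nu_f=\rho r+O(1)$. In particular \eqref{duh} holds.

If $f(x,\cdot)>0$ on an open ball, then $Q^+(f,f)(x,\cdot)>0$ on the concentric open ball with $\sqrt2$ times the radius. As $Q^+(f,f)$ is continuous, \eqref{duh} shows that $f(x,\cdot)>0$ there too. So $f>0$. Thanks to its limits, $f$ is bounded below on $\RR\times\{r^2\le n\}$ for each $n$. Let $\beta(n)$ be the supremum of $(-\log f)_+$ on this set. Lemma \ref{merge}, with $|z|=|z_*|$ and $\zeta=1/r$, shows that Lemma \ref{rec} applies to $\beta$. Therefore
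\begin{equation}\label{lowgauss}
f\ge ce^{-Cr^2}.
\end{equation}

\subsection{Upper bounds}

\begin{lem}\label{some}
There is $s>0$ such that $f\le Ce^{-sr^2}$.
\end{lem}

\begin{proof}
We adapt the polynomial estimate of Carleman and Arkeryd \cite{C,A}. Let $W=\min(e^{sr^2},\Lambda)$, $F=Wf$ and $N(\Lambda)=\sup\la\xi\ra^7F$. The function $N$ is continuous on $[1,\infty)$. It suffices to find $s$ such that $N\le4N(1)$ implies $N\le2N(1)$.

We have $W\le W'W_*'$. In \eqref{carl}, restrict by symmetry to $|\xi_*'|\ge|\xi'|$. There $|\xi_*'|^2\ge E:=\max(r^2/2,\,r^2-|\xi'|^2)$, and the integral of $\la\xi_*'\ra^{-7}$ over this part of the plane is at most $\frac{2\pi}5(1+E)^{-5/2}$. Hence
\[
WQ^+(f,f)\le\frac45N\int\frac{F(\xi')\,d\xi'}{|\xi-\xi'|(1+E)^{5/2}}=\frac45N\la\xi\ra^{-6}\Big(\int F\,d\xi'+o(1)\Big)
\]
as $r\to\infty$. Also $\int F\,d\xi\to\rho$ as $s\to0$. Both limits are uniform under the assumption $N\le4N(1)$. So there is $R$ such that, for small $s$, $WQ^+(f,f)\le0.9N\nu_f\la\xi\ra^{-7}$ on $r\ge R$. By \eqref{duh}, $N\le\max(e^{sR^2}N(1),\,0.9N)$. Choose $s$ with $e^{sR^2}\le2$.
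\end{proof}

Define
\[
b_*=\sup\Big\{b:\ \sup_x\int_x^{x+1}\!\!\int fe^{br^2}\,d\xi\,dy<\infty\Big\},\qquad T_*=\frac1{2b_*}.
\]
Lemma \ref{some} gives $b_*>0$, and Fatou's lemma at $x=+\infty$ gives $b_*\le1/2$.

\begin{lem}\label{point}
For $0<b<b_*$, $f\le C_be^{-br^2}$.
\end{lem}

\begin{proof}
{\bf a)} Let $W=\min(e^{br^2},\Lambda)$ and $N=\sup_x\int Wf\,d\xi$. The region where $r\le R$ or $|\xi_1|\le e^{-r^2}$ contributes at most $C_R$. On its complement $\Omega$, we use the consequence
\[
|\xi_1|f(x,\xi)\le\int e^{-c|x-y|}Q^+(f,f)(y,\xi)\,dy
\]
of \eqref{duh}, and the weak form $\int Q^+(f,f)\varphi=\iint ff_*|\xi-\xi_*|\int\varphi'\,d\sigma$ with $\varphi=1_\Omega W/|\xi_1|$.

Under $d\sigma$, $\xi_1'$ is uniform on an interval of length $|\xi-\xi_*|$. With $E=r^2+|\xi_*|^2$, the condition $\xi'\in\Omega$ forces $E\ge R^2$ and $e^{-E}\le|\xi_1'|\le\sqrt E$. Thus $|\xi-\xi_*|\int\varphi'\,d\sigma\le CE\,WW_*1_{E\ge R^2}$, and
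\[
N\le C_R+CN\sup_x\int e^{-c|x-y|}\int_{r\ge R/2}r^2e^{br^2}f\,d\xi\,dy.
\]
Since $b<b_*$, the last term is at most $N/2$ for large $R$. Letting $\Lambda\to\infty$, we get $\sup_x\int fe^{br^2}d\xi<\infty$.

{\bf b)} The passage to a pointwise bound is in the spirit of \cite{GPV}. Let $m=e^{-br^2}+\tau e^{-sr^2}$, with $s\le b$ as in Lemma \ref{some}, and let $N_\tau=\sup f/m<\infty$. In \eqref{carl}, restrict by symmetry to the disc $|\xi_*'-\xi|\le|\xi'-\xi|$. By \eqref{gauss}, the integral of $m$ over this disc is at most $C\min(1,|\xi-\xi'|^2)\,m(\xi)e^{b|\xi'|^2}$. So a) gives $Q^+(f,f)\le CN_\tau m$, and hence $f\le CN_\tau m/\la\xi\ra$. Thus $N_\tau$ is the supremum over a fixed ball in $\xi$, and is bounded independently of $\tau$. Let $\tau\to0$.
\end{proof}

\subsection{The tail temperature}

\begin{proof}[Proof of Theorem \ref{large}]
By Lemma \ref{point}, it remains to prove that $\limsup(-r^{-2}\log f)\le b_*$, locally uniformly in $x$.

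{\bf a)} Given sequences $x_j\in\RR$ and $r_j\to\infty$, let $\cI(y,V)$ be the upper limit of $-r_j^{-2}\log f(x_j+\tilde y,r_j\tilde V)$ as $j\to\infty$ and $(\tilde y,\tilde V)\to(y,V)$. By \eqref{lowgauss}, $0\le\cI\le C|V|^2$. By Lemma \ref{merge} with $\zeta=1/r_j$, $\cI(y,\cdot)$ is subadditive on orthogonal pairs. By free transport, $\cI(y_2,V)\le\cI(y_1,V)$ when $(y_2-y_1)V_1>0$. Applying Lemma \ref{chain} twice, through an intermediate vector pointing from $y_1$ to $y_2$, we obtain for all $y_1,y_2$
\begin{equation}\label{rot}
\cI(y_2,U)\le\cI(y_1,V)+C(|U|^2-|V|^2),\qquad 0<|V|<|U|.
\end{equation}
Successive orthogonal splittings divide $U$ into $\lceil|U|^2/|V|^2\rceil-1$ parts of equal length. Applying \eqref{rot} to each part gives
\begin{equation}\label{grow}
\cI(y_2,U)\le\frac{|U|^2}{|V|^2}\,\cI(y_1,V)+C|V|^2.
\end{equation}

{\bf b)} Let $b_*<b_1<b_2<b_3$. By the definition of $b_*$, there are $x_j$ and $\xi_j$, with $r_j=|\xi_j|\to\infty$ and $\xi_j/r_j\to\bar\omega$, such that
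\[
\int_{x_j}^{x_j+1}\!\!\int_{|\xi'-\xi_j|\le1}f\,d\xi'\,dy\ge e^{-b_1r_j^2}.
\]
Choose $V\ne\bar\omega$ with $V\perp\bar\omega-V$, $V_1\ne0$ and $b_1<b_2|V|^2$. If $\xi/r_j\to V$ and $|\xi'-\xi_j|\le1$, the plane in \eqref{carl} passes at distance $o(r_j)$ from the origin. By \eqref{lowgauss},
\[
Q^+(f,f)(y,\xi)\ge e^{-o(r_j^2)}\int_{|\xi'-\xi_j|\le1}f(y,\xi')\,d\xi'.
\]
Then \eqref{duh} gives $\cI(2\operatorname{sign}V_1,V)\le b_1$. By \eqref{grow} and compactness, for some $A$ and all large $j$,
\[
-\log f(x_j+y,\xi)\le b_2r^2\le b_3J(r^2)\qquad\text{for }|y|\le1,\quad Ar_j\le r\le2Ar_j.
\]

{\bf c)} Fix such a large $j$. We claim that $-\log f(x_j+y,\xi)\le b_3J(r^2)$ whenever $r\ge Ar_j$ and $|y|\le\frac12+10/r$. For $r>2Ar_j$, apply Lemma \ref{merge} with $|z|=|z_*|$ and $\zeta=1/r$. The speeds involved are within $1$ of $r/\sqrt2$, so the points involved lie in the same region. The claim follows by induction from \eqref{J}.

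Finally, apply a) with this fixed point $x_j$ and an arbitrary sequence of radii tending to infinity. The claim gives $\cI(0,V)\le b_3|V|^2$ for all $V$. Then \eqref{rot} gives $\cI(y,U)\le b_3|U|^2$ for all $y$ and $U$. Since $b_3>b_*$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
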